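\documentclass{amsart}

\usepackage{amsthm,amssymb}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\so}{\mathfrak{so}}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

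\begin{document}

\title{Eigenvalue multiplicities and towers of coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a tower of finite Galois coverings of a closed Riemannian manifold.
We show that the multiplicity of an eigenvalue of the Laplace--Beltrami
operator, divided by the degree of the covering, need not converge. The metric
in our example is real analytic and the limiting deck group is metabelian.
So L\"uck approximation, which is valid at every eigenvalue of a combinatorial
Laplacian, fails for the Riemannian Laplacian on functions.
We also show that the normalized number of sections of a line bundle on a
compact Riemann surface is discontinuous under Benjamini--Schramm convergence
of coverings.
\end{abstract}

\maketitle

\section{Introduction}

All manifolds in this paper are connected and all coverings are unramified.
We write $Y$ for a closed Riemannian manifold and $\Delta \geq 0$ for its
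Laplace--Beltrami operator on functions.

Approximation theorems connect the analysis on an infinite covering of $Y$ with
the analysis on its finite coverings. They turn the existence of square
integrable solutions of an equation into the existence of many solutions on
compact manifolds. Their usual setting is the following.

\begin{definition}\label{def:tower}
Let $\widehat Y \to Y$ be a Galois covering with group $\Gamma$. A \emph{tower}
with limit $\widehat Y$ is a sequence $Y_j = \Gamma_j \backslash \widehat Y$,
where $\Gamma_1 \supset \Gamma_2 \supset \cdots$ are normal subgroups of
$\Gamma$ of finite index with trivial intersection. For $\lambda \in \RR$, the
\emph{normalized multiplicity} is
\[
m_j(\lambda) = \frac{\dim \Ker (\Delta_{Y_j} - \lambda)}{[\Gamma : \Gamma_j]}.
\]
The \emph{$L^2$-multiplicity} $m_{(2)}(\lambda)$ is the von Neumann dimension
\cite{At} of the $\lambda$-eigenspace in $L^2(\widehat Y)$. That is, one restricts
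the Schwartz kernel of the projection onto this eigenspace to the diagonal and
integrates over a fundamental domain.
\end{definition}

An argument which goes back to Kazhdan \cite{K} and DeGeorge--Wallach \cite{DW}
gives
\begin{equation}\label{eq:kazhdan}
\limsup_{j \to \infty} m_j(\lambda) \leq m_{(2)}(\lambda).
\end{equation}
(See Lemma~\ref{lem:kazhdan}.) The approximation problem asks whether
$m_j(\lambda)$ converges to $m_{(2)}(\lambda)$. Donnelly \cite{Do}, working with
the universal covering, showed that the normalized eigenvalue counting functions
converge wherever their expected limit is continuous. The problem concerns the
remaining points, where that function jumps.

The neighboring problems have positive answers. L\"uck \cite{L} proved
convergence for the kernel of the Hodge Laplacian on forms, that is, for Betti
numbers. For combinatorial Laplacians, convergence holds at \emph{every}
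eigenvalue. This is due to Dodziuk, Linnell, Mathai, Schick, and Yates
\cite{DLMSY} when $\Gamma$ is amenable, and it follows in general from
Jaikin-Zapirain's theorem \cite{J} on matrices over $\CC[\Gamma]$. For locally
symmetric spaces there are the limit multiplicity formulas of \cite{DW,ABB}.

We show that the answer for $\Delta$ is negative. We know of no earlier tower
in which \eqref{eq:kazhdan} is strict for a Laplace--Beltrami operator.

\begin{theorem}\label{thm:main}
There exist a closed real analytic Riemannian manifold $Y$ of dimension $13$,
a number $\lambda > 0$, a Galois covering $\widehat Y \to Y$ with metabelian group
\[
\Gamma = (\ZZ/2 \wr \ZZ) \times (\ZZ/32 \wr \ZZ^2),
\]
and a tower with limit $\widehat Y$, such that
\begin{enumerate}
\item $m_j(\lambda) \geq 19.5$ for all even $j$,
\item $m_j(\lambda) \leq 18.5$ for all odd $j$.
\end{enumerate}
In particular, $m_j(\lambda)$ does not converge, and \eqref{eq:kazhdan} is
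strict for the tower formed by the odd terms.
\end{theorem}
(The covering $\widehat Y$ is not the universal one. The theorems quoted above for
Betti numbers and combinatorial Laplacians hold for any Galois covering.)

The proof is driven by a fact about algebraic curves, established in
Section~\ref{S:curve}. For a local system with monodromy operators $T$ and $W$,
the number of sections of a suitable twist is governed by the conditions
$(W-1)T^N h = 0$. On a sufficiently general curve, any one of these conditions
is felt, no matter how large $N$ is. In Section~\ref{S:lamplighter} we find
matrices $T,W$ over $\ZZ[\Gamma]$ for which the conditions with very large $N$
distinguish between two kinds of finite quotient of $\Gamma$.
Section~\ref{S:bundle-case} realizes these matrices in a fiber bundle, and
Section~\ref{S:scalar-case} finishes the proof by embedding an operator
$\nabla^*\nabla + V$ on a vector bundle in a Laplace--Beltrami operator. That
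embedding is exact on all finite coverings at once, and may have other uses.

Section~\ref{S:other} treats coverings which converge only locally, in the sense
of Benjamini and Schramm (Definition~\ref{def:local}). Betti numbers and
combinatorial multiplicities still converge in that setting \cite{J}.
Coherent cohomology does not.

\begin{theorem}\label{thm:curve}
There exist a smooth complex projective curve $C$ of genus $4$, a line bundle
$\LL$ on $C$, and coverings $C_d, C_d'$ of $C$ of degree $4d$, for $d \geq 1$,
such that both sequences converge locally to the same abelian covering, while
\[
h^0(C_d, \LL) = 2d, \qquad h^0(C_d', \LL) \leq d.
\]
\end{theorem}
This contrasts with the canonical bundle, for which Hodge theory is available
and even the Bergman kernels converge in towers \cite{BSW,YY}. From
Theorem~\ref{thm:curve} we deduce that, for local convergence, normalized
multiplicities of $\Delta$ already diverge in dimension $3$
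(Corollary~\ref{cor:threefold}).

\section{Sections of local systems on a curve}\label{S:curve}

Let $\FF$ be the free group on two letters $\tau,\omega$. By a
\emph{representation} $H$ we mean a finite dimensional complex representation of
$\FF$, and we write $T, W \in \GL(H)$ for the images of $\tau,\omega$. We call
$H$ \emph{rational} if $T$ and $W$ have rational matrices in some basis. Up to
isomorphism there are countably many rational representations. For $N \geq 0$, set
\[
d_N(H) = \dim \bigl( \Ker (W-1) \cap \Ker ((W-1)T^N) \bigr).
\]
The aim of this section is to find one curve on which all the numbers $d_N(H)$
bound a space of sections.

We begin on the elliptic curve $B = \CC^*/q^{\ZZ}$, where $q = 1/2$. Let $\calA$
be the line bundle of degree $1$ on $B$ whose sections are the functions with
$s(qz) = z^{-1}s(z)$. Let $H_B$ be the local system on $B$ obtained from
$\CC^* \times H$ by identifying $(z,h)$ with $(qz,Th)$. Then
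$\Theta(H) = H^0(B, \calA \otimes H_B)$ consists of the holomorphic maps
$s\colon \CC^* \to H$ such that
\begin{equation}\label{eq:theta}
s(qz) = z^{-1}\,T s(z).
\end{equation}

\begin{lemma}\label{lem:theta}
Let $H$ be a representation. Then $\dim \Theta(H) = \dim H$, and evaluation at $z$
is an isomorphism $\Theta(H) \to H$ for all $z$ outside a discrete subset of $\CC^*$.
\end{lemma}
\begin{proof}
Comparing Laurent coefficients in \eqref{eq:theta}, we find that the solutions are
\[
s(z) = \sum_{n \in \ZZ} q^{n(n-1)/2} z^n T^{-n} h, \qquad h \in H,
\]
and these series converge on $\CC^*$. The determinant of $h \mapsto s(z)$ is
$\prod_\mu \vartheta(z/\mu)$, where $\mu$ runs over the eigenvalues of $T$ and
$\vartheta(z) = \sum q^{n(n-1)/2} z^n$. This does not vanish identically.
\end{proof}

The next lemma is the source of the uniformity in $N$.

\begin{lemma}\label{lem:points}
There exist $z_0,z_1,z_2 \in \CC^*$, with distinct images in $B$, such that for
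every rational representation $H$,
\begin{enumerate}
\item evaluation at $z_0$ is an isomorphism $\Theta(H) \to H$,
\item the space of $s \in \Theta(H)$ with $(W-1)s(z_1) = (W-1)s(z_2) = 0$ has
dimension at most $d_N(H)$, for all $N \geq 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $H$. The space in (2) is the kernel of a linear map which depends
holomorphically on $(z_1,z_2) \in (\CC^*)^2$. So its dimension takes its minimum
value outside a proper analytic subset. Choose $z$ such that evaluation at $z$ is
an isomorphism. By \eqref{eq:theta}, the vector $s(q^N z)$ is a nonzero multiple of
$T^N s(z)$. Hence the dimension at $(z,q^N z)$ equals $d_N(H)$, and the minimum is
at most $d_N(H)$.

So for each $H$, conditions (1) and (2) hold outside a proper analytic subset of
$(\CC^*)^3$. The same is true of the condition that the images be distinct.
Countably many such subsets cannot cover $(\CC^*)^3$.
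\end{proof}

Given a Galois covering $\widetilde C \to C$ with group $\FF$ acting on the right,
we write $H_C = \widetilde C \times_{\FF} H$ for the associated local system.

\begin{proposition}\label{prop:curve}
There exist a smooth projective curve $C$ of genus $4$, a line bundle $\LL$ of
degree $2$ on $C$, and a Galois covering $\widetilde C \to C$ with group $\FF$,
such that every rational representation $H$ satisfies
\begin{enumerate}
\item\label{lower} $h^0(C, \LL \otimes H_C) \geq \dim K$ for every $T$-stable
subspace $K \subset \Ker(W-1)$,
\item\label{upper} $h^0(C, \LL \otimes H_C) \leq d_N(H)$ for every $N \geq 0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $z_0,z_1,z_2$ as in Lemma~\ref{lem:points}, with images $p_0,p_1,p_2 \in B$.
Let $f$ be the canonical section of $\calJ = \OO_B(p_0+p_1+p_2)$. Let $g$ be a
section of $\calJ^2$ with simple zeros, none of them at a $p_i$. In the total
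space of $\calJ$, consider the curves
\[
\calC_\eta = \{ w^2 = f^2 + \eta g \}.
\]
They form a proper flat family $\calC$ over a small disc about $\eta = 0$. For
$\eta \neq 0$, the curve $\calC_\eta$ is a smooth double cover of $B$ with $6$
branch points, so it has genus $4$. The curve $\calC_0$ consists of two copies of
$B$ meeting in nodes over $p_0,p_1,p_2$. Let $\LL$ be the pullback of $\calA$
to $\calC$.

Over each copy of $B$, take the principal $\FF$-bundle obtained from
$\CC^* \times \FF$ by identifying $(z,\gamma)$ with $(qz,\tau\gamma)$. Glue
$(z_0,\gamma)$ in the first copy to $(z_0,\gamma)$ in the second, and for $i = 1,2$
glue $(z_i,\gamma)$ in the first copy to $(z_i,\omega\gamma)$ in the second. The
result is a principal $\FF$-bundle over $\calC_0$. It is connected because $\tau$
and $\omega$ generate $\FF$. After shrinking the disc, $\calC$ deformation retracts
onto $\calC_0$, so this bundle extends to $\calC$. Its restriction to $\calC_\eta$
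is connected, since the retraction $\calC_\eta \to \calC_0$ pinches three circles
and so is surjective on fundamental groups.

A section of $\LL \otimes H_{\calC_0}$ is a pair $s,s' \in \Theta(H)$ with
\[
s'(z_0) = s(z_0), \qquad s'(z_i) = W s(z_i), \quad i = 1,2.
\]
By Lemma~\ref{lem:points}, the first equation forces $s' = s$, and then the
solutions form a space of dimension at most $d_N(H)$. By the semicontinuity
theorem for proper flat families \cite[Chapter~III]{BS}, the set of $\eta$ with
\[
h^0(\calC_\eta, \LL \otimes H_{\calC_\eta}) > h^0(\calC_0, \LL \otimes H_{\calC_0})
\]
is an analytic subset of the disc. It does not contain $0$, so it is countable.
Choose $\eta \neq 0$ outside these sets for all rational $H$, and put
$C = \calC_\eta$. This gives \eqref{upper}.

A subspace $K$ as in \eqref{lower} is a subrepresentation on which $\omega$ acts
trivially. Its local system agrees with the pullback of $K_B$ on $\calC_0$, hence
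on $\calC$, hence on $C$. So $\Theta(K)$ injects into $H^0(C, \LL \otimes H_C)$,
and \eqref{lower} follows from Lemma~\ref{lem:theta}.
\end{proof}

Applying the proposition to the trivial representation and using Riemann--Roch,
we get
\begin{equation}\label{eq:hL}
h^0(C,\LL) = 1, \qquad h^1(C,\LL) = 2.
\end{equation}

\section{Matrices over a product of lamplighter groups}\label{S:lamplighter}

In this section we construct the representations to which
Proposition~\ref{prop:curve} will be applied. We use the method of Dicks--Schick
\cite{DS}, Austin \cite{Au}, and Grabowski \cite{Gb}, in which a matrix over the
group ring of a wreath product is read, after a Fourier transform, as a machine
moving along random tapes.

Let $\Gamma$ be the group of Theorem~\ref{thm:main}. Its first factor is generated
by a lamp $\alpha$ of order $2$ and a translation $t$. Its second factor is
generated by a lamp $\beta$ of order $32$ and translations $v = (1,0)$, $u = (0,1)$.
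For positive integers $\ell,a,b$, it has the finite quotient
\[
G = G(\ell,a,b) = (\ZZ/2 \wr \ZZ/\ell) \times
\bigl(\ZZ/32 \wr (\ZZ/a \times \ZZ/b)\bigr).
\]

The characters of the lamp subgroup of $G$ are indexed by pairs of functions
\[
x\colon \ZZ/\ell \to \{0,1\}, \qquad y\colon \ZZ/a \times \ZZ/b \to \ZZ/32.
\]
Let $e_{x,y}$ be the corresponding primitive idempotents. Then $\CC[G]$ has the basis
\[
[i,p] = e_{x,y}\, t^i p, \qquad i \in \ZZ/\ell, \quad p \in \ZZ/a \times \ZZ/b.
\]
We omit $x,y$ from the notation because right multiplication does not change them.
Right multiplication by $t$, $u$, $v$ sends $[i,p]$ to $[i+1,p]$, $[i,p+u]$,
$[i,p+v]$. Right multiplication by
\[
\tfrac12(1+\alpha), \qquad \tfrac12(1-\alpha), \qquad
\tfrac1{32}(1 + \beta + \dots + \beta^{31})
\]
multiplies $[i,p]$ by the indicator of $x(i) = 0$, of $x(i) = 1$, and of
$y(p) = 0$, respectively. All probabilities below refer to a uniformly random
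choice of $(x,y,i,p)$, so they are proportions of a basis with $|G|$ elements.

Let $P = \CC[G]^5$, with basis vectors $[i,p]_k$ for $0 \leq k \leq 4$. We call $k$
the \emph{state}. Define $S\colon P \to P$ by
\begin{align*}
S[i,p]_0 &= [i+1,p]_0 + \mathbf 1_{x(i) = 0}\,[i,p]_1, \\
S[i,p]_1 &= [i+1,\,p+u]_{2 - x(i+1)}, \\
S[i,p]_2 &= \mathbf 1_{y(p+v) = 0}\,[i-1,\,p+v]_{3 - x(i-1)}, \\
S[i,p]_3 &= [i+1,\,p-u-v]_{4 - x(i+1)}, \\
S[i,p]_4 &= [i+1,p]_4.
\end{align*}
By the previous paragraph, $64S$ is right multiplication by a matrix over
$\ZZ[\Gamma]$ which does not depend on $G$. We regard $S$ as the adjacency operator
of a directed graph on the basis vectors, so that the entries of $S^N$ count paths
of length $N$.

Say that $x$ has a \emph{gap of length $m \geq 1$ at $i$} if
$x(i) = x(i+m) = 0$ and $x(i+k) = 1$ for $0<k<m$. A path which leaves state $0$ at
such a gap has no further choices. It crosses the gap three times:
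\begin{equation}\label{eq:excursion}
[i,p]_0 \xrightarrow{\,1\,} [i,p]_1 \xrightarrow{\,m\,} [i+m,\,p+mu]_2
\xrightarrow{\,m\,} [i,\,p+mu+mv]_3 \xrightarrow{\,m\,} [i+m,\,p]_4.
\end{equation}
Here the labels count steps. The path stops in state $2$ unless
\[
y(p + mu + kv) = 0, \qquad 1 \leq k \leq m,
\]
in which case we say that $m$ is \emph{successful} for $(y,p)$. A \emph{row} is a
coset of the subgroup generated by $v$. There are $b$ rows, each of length $a$.

When $a = b$, successes are rare.

\begin{lemma}\label{lem:square}
Suppose that $a = b \geq 2$. Then there is an $S$-stable subspace $U \subset P$,
spanned by basis vectors in states $0,1,2$, with $\dim U \geq 2.9\,|G|$.
\end{lemma}
\begin{proof}
Let $U$ be spanned by the basis vectors in states $0,1,2$ from which no path leads
to state $3$. It is $S$-stable.

A path from $[i,p]_2$ to state $3$ requires $y(p+v) = 0$. A path from $[i,p]_1$ to
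state $3$ requires $y(p+mu+v) = 0$, where $m \geq 1$ is least with $x(i+m) = 0$.
Since $x$ and $y$ are independent, each of these events has probability at most
$1/32$. A path from $[i,p]_0$ to state $3$ requires some successful $m$. A given
$m < a$ is successful with probability $32^{-m}$. If some $m \geq a$ is successful,
then $y$ vanishes on a whole row, which has probability at most $b \cdot 32^{-a}$.
Therefore
\[
3 - \frac{\dim U}{|G|} \leq \frac{2}{32} + \frac1{31} + \frac{2}{32^2} < \frac1{10}.
\qedhere
\]
\end{proof}

When $b$ is much larger than $32^a$, a success is almost certain, although it takes
a long time to find.

\begin{lemma}\label{lem:long}
Fix $a$. For every sufficiently large $b$ there exists $N$ such that the following
holds for all sufficiently large $\ell$. If $\varphi$ is any polynomial of degree
exactly $N$, then the block of $\varphi(S)$ which maps state $0$ to state $4$ has
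rank at least $0.8\,|G|$.
\end{lemma}
\begin{proof}
Put $N = (n+3)(b+1)$, with $n$ to be chosen, and let $\ell > N$. By
\eqref{eq:excursion}, the block in question preserves $x$, $y$, and $p$, so we may
bound its rank separately for each $(x,y,p)$. Suppose that $y$ vanishes on some
row. Then some $m \leq b$ is successful. Let $m_0 \leq b$ be the least successful
integer. It depends only on $y$ and $p$.

Let $0 \leq i < \ell - N$. A path of length $N' \leq N$ from $[i,p]_0$ to state $4$
contains exactly one excursion \eqref{eq:excursion}, for some successful $m$. All
its other steps increase the first coordinate by $1$. So it ends at
$[i + N' - 2m - 1, p]_4$, and
\[
i < i + N' - 2m - 1 \leq i + N - 2m_0 - 1 < \ell.
\]
Equality holds in the middle only if $N' = N$ and $m = m_0$. Hence the coefficient
of $[i+N-2m_0-1,p]_4$ in $\varphi(S)[i,p]_0$ is the leading coefficient of
$\varphi$ times the number of $k$ with $0 \leq k \leq N - 3m_0 - 1$ such that $x$
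has a gap of length $m_0$ at $i+k$. Call $i$ \emph{good} if this number is
positive. The columns of our block indexed by good $i$ have their last nonzero
entries in distinct places, so they are linearly independent.

The values $k = 0, b+1, \dots, (n-1)(b+1)$ all lie in the allowed range. The
corresponding gaps involve disjoint sets of values of $x$, and each occurs with
probability $2^{-m_0-1} \geq 2^{-b-1}$. So the rank of the block, divided by $|G|$,
is at least
\[
\bigl(1 - (1 - 32^{-a})^b\bigr)\,\bigl(1 - (1 - 2^{-b-1})^n\bigr)\,
\Bigl(1 - \frac N\ell\Bigr).
\]
The first factor is the probability that $y$ vanishes on some row. Taking $b$, then
$n$, then $\ell$ large makes the product at least $0.8$.
\end{proof}

The geometric construction will need invertible matrices of a special kind. Call a
transformation of $\CC[G]^r$ \emph{elementary} if it replaces one coordinate $f_i$
by $f_i \pm f_k\gamma$, where $k \neq i$ and $\gamma \in \Gamma$, and fixes the
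others.

\begin{proposition}\label{prop:matrices}
There exist products $T,W$ of elementary transformations in $10$ coordinates, and
normal subgroups $\Gamma_1 \supset \Gamma_2 \supset \cdots$ of finite index in
$\Gamma$ with trivial intersection, with the following property. Let
$G_j = \Gamma/\Gamma_j$, and let $H_j = \CC[G_j]^{10}$ be the representation given by
$T,W$. Then for $C$ and $\LL$ as in Proposition~\ref{prop:curve},
\[
h^0(C, \LL \otimes H_{j,C}) \geq 5.8\,|G_j| \quad (j \text{ even}), \qquad
h^0(C, \LL \otimes H_{j,C}) \leq 5.2\,|G_j| \quad (j \text{ odd}).
\]
\end{proposition}
\begin{proof}
Let $R\colon P \to P$ send $[i,p]_3$ to $[i,p]_0$, send $[i,p]_4$ to $[i,p]_1$, and
vanish on states $0,1,2$. On $P \oplus P = \CC[G]^{10}$, define
\[
T(e,e') = \bigl(e + 64S(e+e'),\ e+e'\bigr), \qquad W(e,e') = (e + Re,\ e' + Re').
\]
The map $T$ is $(e,e') \mapsto (e,e+e')$ followed by $(e,e') \mapsto (e+64Se',e')$.
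Each of these two maps, and also $W$, adds $\ZZ[\Gamma]$-multiples of one set of
coordinates to a disjoint set of coordinates. So $T$ and $W$ are products of
elementary transformations, by formulas independent of $G$. In particular they
define a rational representation.

Choose triples $(\ell_j,a_j,b_j)$ inductively, each entry being a proper multiple
of the corresponding entry of the preceding triple. For even $j$ take $a_j = b_j$.
For odd $j$ take $b_j$ and $\ell_j$ large enough for Lemma~\ref{lem:long}. Let
$\Gamma_j$ be the kernel of $\Gamma \to G(\ell_j,a_j,b_j)$. These subgroups are
nested. Their intersection is trivial because $\ell_j,a_j,b_j \to \infty$.

Now $\Ker(W-1) = \Ker R \oplus \Ker R$ has dimension $6|G_j|$. For even $j$ it
contains the $T$-stable subspace $U \oplus U$, with $U$ as in
Lemma~\ref{lem:square}. So Proposition~\ref{prop:curve}\eqref{lower} gives the first
inequality.

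By induction on $N \geq 1$, we have $T^N(e,0) = (\varphi_N(S)e, \psi_N(S)e)$ for
polynomials $\varphi_N,\psi_N$ of degrees exactly $N$ and $N-1$. Let $j$ be odd,
take $N$ from Lemma~\ref{lem:long}, and let $e$ range over state $0$. We see that
the restriction of $(W-1)T^N$ to $\Ker(W-1)$ has rank at least $0.8\,|G_j|$. Thus
$d_N(H_j) \leq 5.2\,|G_j|$, and Proposition~\ref{prop:curve}\eqref{upper} gives the
second inequality.
\end{proof}

\section{Multiplicities in towers: vector bundle case}\label{S:bundle-case}

The representations $H_j$ are not permutation representations, so they do not come
from coverings of $C$. In this section we find them in the cohomology of coverings
of a fiber bundle over $C$. That automorphisms of a free group act by elementary
matrices on the homology of finite index subgroups was exploited by Grunewald and
Lubotzky \cite{GL}.

Let $F$ be the connected sum of $15$ copies of $S^1 \times S^2$, with a real analytic
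structure. Its fundamental group $\Phi$ is free on generators $g_1,\dots,g_5$,
$h_1,\dots,h_{10}$. Map $\Phi$ onto $\Gamma$ by sending the $g_i$ to
$\alpha,t,\beta,u,v$ and the $h_i$ to $1$. Let $\widehat F \to F$ be the
corresponding covering, and put $F_j = \Gamma_j \backslash \widehat F$.

We will use the following consequences of Grauert's embedding theorem \cite{Gr}. On
a closed real analytic manifold, every diffeomorphism is isotopic to an analytic
one, and every analytic complex vector bundle has an analytic Hermitian metric.

\begin{lemma}\label{lem:fiber}
There is an action of $\FF$ on $\widehat F$ by analytic diffeomorphisms, commuting
with $\Gamma$, such that for every $j$ the representation $H^1(F_j,\CC)$ is the
direct sum of $H_j$ and a trivial representation of dimension $4|G_j|+1$.
\end{lemma}
\begin{proof}
The group $\pi_1(F_j) = \Ker(\Phi \to G_j)$ is the fundamental group of the Cayley
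graph $X_j$ of $G_j$ on $g_1,\dots,g_5$, with ten loops attached at each vertex. So
\[
H^1(F_j,\CC) \cong H^1(X_j,\CC) \oplus \CC[G_j]^{10},
\]
and the first summand has dimension $4|G_j|+1$. The $i$th coordinate of a class $c$
in the second summand is $f_i = \sum_g c(\tilde g h_i \tilde g^{-1})\, g$, where
$\tilde g$ is any word in $g_1,\dots,g_5$ representing $g \in G_j$.

Let $i \neq k$, and let $w$ be a word in $g_1,\dots,g_5$ representing
$\gamma^{-1} \in \Gamma$. Consider the automorphism of $\Phi$ which sends $h_i$ to
$h_i w h_k^{\pm 1} w^{-1}$ and fixes the other generators. It commutes with the map
to $\Gamma$. Pulling back by it fixes $H^1(X_j,\CC)$ and replaces $f_i$ by
$f_i \pm f_k \gamma$, for all $j$ at once.

This automorphism is induced by a diffeomorphism of $F$ fixing the base point.
Indeed, $F$ bounds a $4$-ball with fifteen $1$-handles, and one slides a foot of the
handle $h_i$ along the loop $w h_k^{\pm1} w^{-1}$ (see \cite{LP}). The lift to
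$\widehat F$ which fixes the base point commutes with $\Gamma$. After an isotopy, we
may assume that the diffeomorphism is analytic. Since $T$ and $W$ are products of
elementary transformations, suitable products of these lifts define the action of
$\tau$ and $\omega$.
\end{proof}

Now set
\[
M = \widetilde C \times_{\FF} F, \qquad
M_j = \widetilde C \times_{\FF} F_j, \qquad
\widehat M = \widetilde C \times_{\FF} \widehat F.
\]
Then $M$ is a closed analytic $5$-manifold, $\widehat M \to M$ is a Galois covering
with group $\Gamma$, and the $M_j$ form a tower with limit $\widehat M$.

\begin{proposition}\label{prop:bundle}
There exist a Riemannian metric on $M$, a real Euclidean vector bundle $E$ of rank
$8$, a metric connection $\nabla$ on $E$, and a symmetric endomorphism $V$ of $E$,
all analytic, such that the lift $\square_j$ of $\square = \nabla^*\nabla + V$ to
$M_j$ satisfies
\[
\dim_{\RR} \Ker \square_j = 8|G_j| + 6 + 2\,h^0(C, \LL \otimes H_{j,C}).
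\]
\end{proposition}
\begin{proof}
The bundle $\pi\colon M \to C$ has local trivializations with locally constant
transition maps. In such a trivialization, let $\calV \subset TM \otimes \CC$ be
spanned by the vectors tangent to $F$ and by $\partial/\partial\bar z$, where $z$ is
a holomorphic coordinate on $C$. This defines a complex subbundle of rank $4$. The
operator $\delta = \bar\partial_C + d_F$ is independent of the trivialization. It
makes the sheaves of smooth sections of $\bigwedge^\bullet \calV^* \otimes \pi^*\LL$
into a complex. (This is the complex of an elliptic structure in the sense of
\cite{T}.) By the Poincar\'e lemma along $F$ with parameters and the Dolbeault lemma
on $C$, it is a fine resolution of the sheaf-theoretic inverse image $\pi^{-1}\LL$.

The same holds for $\pi_j\colon M_j \to C$, where the complex is the lift of the one
on $M$. As $\pi_j$ is a proper fiber bundle, we have
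$R^k\pi_{j*}\pi_j^{-1}\LL \cong \LL \otimes_{\CC} R^k\pi_{j*}\CC$. Since
$H^2(C,\LL) = 0$, the Leray spectral sequence gives an exact sequence
\[
0 \to H^1(C,\LL) \to H^1(M_j, \pi_j^{-1}\LL) \to
H^0\bigl(C, \LL \otimes H^1(F_j,\CC)_C\bigr) \to 0.
\]
So by \eqref{eq:hL} and Lemma~\ref{lem:fiber},
\begin{equation}\label{eq:h1}
\dim_{\CC} H^1(M_j, \pi_j^{-1}\LL) = 4|G_j| + 3 + h^0(C, \LL \otimes H_{j,C}).
\end{equation}

Choose analytic Hermitian metrics on $\calV$ and $\LL$. Since
$\calV + \overline{\calV} = TM \otimes \CC$, the squared norm of the restriction
$\xi|_{\calV}$ is a positive definite quadratic form in the real covector $\xi$. Use
it to define the Riemannian metric on $M$. Let $E = \calV^* \otimes \pi^*\LL$, and let
$\square = \delta\delta^* + \delta^*\delta$ act on sections of $E$. The symbol of
$\delta$ is exterior multiplication by $\xi|_{\calV}$, so the principal symbol of
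$\square$ is the scalar $|\xi|^2$. By the Hodge theorem for elliptic complexes,
$\Ker\square_j \cong H^1(M_j,\pi_j^{-1}\LL)$. Its real dimension is twice
\eqref{eq:h1}.

Finally, view $E$ as a real bundle. An operator with principal symbol $|\xi|^2$ is
uniquely the sum of the Laplacian of a connection $\nabla$ and an endomorphism $V$
\cite[Proposition~2.5]{BGV}. Its formal adjoint corresponds to the adjoint connection
and the adjoint endomorphism. As $\square$ is formally self-adjoint, $\nabla$ is
metric and $V$ is symmetric. Both are given by algebraic expressions in the
coefficients of $\square$ and their derivatives, so they are analytic.
\end{proof}

\section{Multiplicities in towers: scalar case}\label{S:scalar-case}

It is well known that the Laplacian of a connection occurs in the Laplace--Beltrami
operator of a connection metric on the sphere bundle; see \cite{BB}. We need to
produce the potential $V$ as well. We do so by varying the shape of the spheres, and
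we correct the volume form with an extra circle.

\begin{proposition}\label{prop:scalar}
Let $M$ be any closed Riemannian manifold, and let $E$ be a real Euclidean bundle of
rank $n \geq 3$ with unit sphere bundle $\Sigma$. Let
$\square = \nabla^*\nabla + V$, with $\nabla$ a metric connection on $E$ and $V$
symmetric. Then there exist a Riemannian metric on $Y = \Sigma \times S^1$ and a
number $\lambda > 0$ such that for every finite covering $M' \to M$,
\[
\dim_{\RR} \Ker(\Delta_{Y'} - \lambda) = \dim_{\RR} \Ker \square_{M'},
\qquad Y' = Y \times_M M'.
\]
If the given data are analytic, so is the metric on $Y$.
\end{proposition}
\begin{proof}
We use real valued functions. For $A \in \so(n)$, let $X_A$ be the vector field
$w \mapsto Aw$ on $S^{n-1}$. A tensor
$Q = \sum c_k A_k \otimes A_k \in \Sym^2 \so(n)$ defines a quadratic form on
covectors and a differential operator by
\[
Q(df) = \sum c_k (X_{A_k} f)^2, \qquad L_Q = -\sum c_k X_{A_k}^2.
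\]
Rotations preserve the round measure, so $\int Q(df) = \int f L_Q f$ for that
measure. Also, $L_Q$ preserves each space $\calH_k$ of spherical harmonics of degree
$k$. Let $A_{ik}$, $i<k$, be the standard basis of $\so(n)$. The tensor
$Q_0 = \sum A_{ik} \otimes A_{ik}$ gives the round metric, and $L_{Q_0}$ acts on
$\calH_k$ by the scalar $k(k+n-2)$.

On $\calH_1 \cong \RR^n$, the operator $L_Q$ is the symmetric matrix
$\sigma(Q) = -\sum c_k A_k^2$. Now $\sigma(A_{ik} \otimes A_{ik})$ is the projection
onto a coordinate plane. Since $n \geq 3$, these projections span the diagonal
matrices. As $\sigma$ is $O(n)$-equivariant, it is surjective onto the symmetric
matrices, and it has an equivariant linear right inverse. Applying this right inverse
to $V$, we get a section $Q_1$ of $\Sym^2\so(E)$ with $\sigma(Q_1) = V$. By
compactness, $-cQ_0 \leq Q_1 \leq cQ_0$ for some $c > 0$.

Choose $\kappa > c$ such that $\lambda = \kappa(n-1)$ satisfies
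\[
\lambda < 2n(\kappa - c)
\]
and is not an eigenvalue of $\Delta_{M'}$ for any finite covering $M'$. This is
possible because the second requirement excludes only countably many values. Put
$Q = \kappa Q_0 + Q_1$. It defines a Riemannian metric on each fiber of $\Sigma$.
Declare the horizontal spaces of $\nabla$ to be orthogonal to the fibers, and give
them the metric of $M$. We obtain a metric $g_\Sigma$ on $\Sigma$. Write its volume
measure as $\rho\,\mu$, where $\mu$ is locally the product of the volume measure of
$M$ and the round measure. On $Y = \Sigma \times \RR/2\pi\ZZ$, take the metric
\[
g_\Sigma + \varepsilon^2 \rho^{-2} d\theta^2,
\]
where $\varepsilon > 0$ is so small that $\varepsilon^{-2}\min\rho^2 > \lambda$. Its
volume measure is $\varepsilon\,\mu\,d\theta$. So $\Delta_{Y'}$ is the operator on
$L^2(\mu\,d\theta)$ associated with the quadratic form
\begin{equation}\label{eq:dirichlet}
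\int_{Y'} \Bigl( |d^{\mathrm{hor}} f|^2 + Q(d^{\mathrm{vert}} f)
+ \varepsilon^{-2}\rho^2 (\partial_\theta f)^2 \Bigr)\, \mu\,d\theta.
\end{equation}

Rotation of the circle is an isometry, so $\Delta_{Y'}$ preserves the space of
functions independent of $\theta$ and its orthogonal complement. On the complement,
the last term of \eqref{eq:dirichlet} shows that the spectrum lies above $\lambda$.
The functions independent of $\theta$ form the orthogonal sum of the spaces
$L^2(M',\calH_k(E))$, $k \geq 0$. Parallel transport acts by rotations, so
$d^{\mathrm{hor}}$ induces the covariant derivative on each $\calH_k(E)$. Thus
$\Delta_{Y'}$ preserves each summand and acts on it by $\nabla^*\nabla + L_Q$.

For $k = 0$ this operator is $\Delta_{M'}$, which does not have the eigenvalue
$\lambda$. For $k \geq 2$ it is bounded below by
$(\kappa - c)k(k+n-2) \geq 2n(\kappa-c) > \lambda$. For $k = 1$ it is
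\[
\nabla^*\nabla + \kappa(n-1) + V = \square_{M'} + \lambda.
\]
This proves the formula. Every step of the construction preserves analyticity.
\end{proof}

For completeness, we include the standard proof of \eqref{eq:kazhdan} in the
generality we need.

\begin{lemma}\label{lem:kazhdan}
The inequality \eqref{eq:kazhdan} holds for every tower and every $\lambda > 0$.
\end{lemma}
\begin{proof}
Let $\psi \geq 0$ be an even Schwartz function with $\psi(0) = 1$ and compactly
supported Fourier transform. For $s \geq 1$, put
\[
\phi_s(r) = \psi\bigl(s(r - \sqrt\lambda)\bigr) + \psi\bigl(s(r + \sqrt\lambda)\bigr).
\]
By finite propagation speed \cite{CGT}, the smooth kernel of $\phi_s(\sqrt\Delta)$ on
$\widehat Y$ is supported within a bounded distance of the diagonal. The kernel on
$Y_j$ is the sum of its $\Gamma_j$-translates. The $\Gamma_j$ are normal with trivial
intersection and $Y$ is compact, so for large $j$ no nontrivial element of $\Gamma_j$
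contributes on the diagonal. For such $j$, the trace of $\phi_s(\sqrt\Delta)$ on
$Y_j$, divided by $[\Gamma:\Gamma_j]$, equals the von Neumann trace on $\widehat Y$.
The former is at least $m_j(\lambda)$. As $s \to \infty$, the latter tends to
$m_{(2)}(\lambda)$ by dominated convergence.
\end{proof}

The main theorem now follows quickly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:scalar} to the operator of
Proposition~\ref{prop:bundle}. The manifold $Y$ has dimension $5 + 7 + 1 = 13$. The
fibers of $Y \to M$ are connected, so $Y_j = Y \times_M M_j$ is a tower with limit
$\widehat Y = Y \times_M \widehat M$ and group $\Gamma$. We have
\[
m_j(\lambda) = 8 + \frac{6 + 2\,h^0(C, \LL \otimes H_{j,C})}{|G_j|},
\]
and $|G_j| \geq 64$. By Proposition~\ref{prop:matrices}, this is at least $19.6$ for
even $j$ and at most $18.4 + 6/64 < 18.5$ for odd $j$. Lemma~\ref{lem:kazhdan} then
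gives $m_{(2)}(\lambda) \geq 19.6$, so \eqref{eq:kazhdan} is strict along the odd
terms.
\end{proof}

\section{Other sequences of coverings}\label{S:other}

If the coverings are not required to form a tower, then
Proposition~\ref{prop:curve} can be applied directly to permutation representations,
and the examples become much smaller. We first recall the relevant notion of
convergence.

\begin{definition}\label{def:local}
Let $\widehat Y \to Y$ be a Galois covering with group $\Gamma$. Finite coverings
$Y_d \to Y$ \emph{converge locally} to $\widehat Y$ if the following holds for each
$\gamma \in \pi_1(Y)$. The proportion of points fixed by $\gamma$ in the fiber of
$Y_d$ over the base point tends to $1$ if $\gamma$ has trivial image in $\Gamma$, and
tends to $0$ otherwise.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Take $C$ and $\LL$ from Proposition~\ref{prop:curve}. A finite transitive $\FF$-set
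$\Omega$ defines a covering $\widetilde C \times_{\FF} \Omega$ of $C$. The sections
of $\LL$ on this covering are the sections of $\LL \otimes H_C$ on $C$, where $H$ is
the permutation representation on $\Omega$. Let $\widehat C$ be the covering with
group $\ZZ \times \ZZ/2$ given by $\tau \mapsto (1,0)$ and $\omega \mapsto (0,1)$.

Let $C_d$ be given by the quotient group $\ZZ/2d \times \ZZ/2$. These coverings
converge locally to $\widehat C$. Here $T$ and $W$ commute, so $\Ker(W-1)$ is
$T$-stable of dimension $2d$. The two parts of Proposition~\ref{prop:curve} give
$h^0(C_d,\LL) = 2d$.

Let $C_d'$ be given by $\Omega = \ZZ/d \times \{1,2,3,4\}$, with the following
action. The letter $\omega$ acts by $(12)(34)$ on the second coordinate. The letter
$\tau$ adds $1$ to the first coordinate, and on the four points with first coordinate
$0$ it also applies $(23)$ to the second. This action is transitive. A word of length
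$r$ acts through its image in $\ZZ \times \ZZ/2$ on all points whose first coordinate
has distance greater than $r$ from $0$. If that image is nontrivial, it fixes none of
them. So the $C_d'$ also converge locally to $\widehat C$.

However, $\tau^d$ acts by $(23)$ on the second coordinate of every point. Hence
$\tau^{-d}\omega\tau^d$ acts by $(13)(24)$. A vector fixed by both $W$ and
$T^{-d}WT^d$ is therefore independent of the second coordinate. So $d_N(H) = d$ for
$N = d$, and Proposition~\ref{prop:curve}\eqref{upper} gives $h^0(C_d',\LL) \leq d$.
\end{proof}

\begin{corollary}\label{cor:threefold}
There exist a closed Riemannian $3$-manifold $Y$, a number $\lambda > 0$, and a
sequence of finite coverings converging locally to an abelian covering of $Y$, along
which the multiplicity of $\lambda$ divided by the degree does not converge.
\end{corollary}
\begin{proof}
Fix a conformal metric on $C$, and a Hermitian metric on $\LL$ whose curvature is a
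constant multiple of the area form. On sections of $\LL$, the Bochner--Kodaira
formula reads $\nabla^*\nabla = 2\bar\partial^*\bar\partial + c$ for a constant
$c > 0$. Let $Y$ be the unit circle bundle of $\LL$, with the connection metric whose
fibers have length $2\pi/\sqrt\kappa$. Over any finite covering $C'$ of $C$, Fourier
series along the fibers split $\Delta$ into the operators
$\nabla^*\nabla + \kappa k^2$ on $\LL^k$, for $k \in \ZZ$.

Put $\lambda = c + \kappa$. For all but countably many $\kappa > 0$, no summand with
$|k| \neq 1$ has the eigenvalue $\lambda$ on any $C'$. The summands with $k = \pm 1$
are complex conjugate. So $\lambda$ has multiplicity $2h^0(C',\LL)$. Now alternate
between the coverings $C_d$ and $C_d'$.
\end{proof}

\begin{remark}\label{rem:limits}
Our examples leave two cases undecided. In Theorem~\ref{thm:main}, the curve $C$
lifts to $\widehat M$, and the lower bound depends on this. So the construction says
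nothing about towers whose limit is simply connected. In Theorem~\ref{thm:curve}, the
coverings $C_d'$ do not form a tower, and the passage to towers in
Section~\ref{S:bundle-case} leaves the holomorphic category.
\end{remark}

\begin{question}
Does $m_j(\lambda)$ converge to $m_{(2)}(\lambda)$ when $\widehat Y$ is the universal
covering? For a holomorphic vector bundle on a projective manifold, do the normalized
dimensions of the cohomology groups converge in every tower?
\end{question}

\begin{thebibliography}{DLMSY}

\bibitem[ABB]{ABB}
M.~Ab\'ert, N.~Bergeron, I.~Biringer, T.~Gelander, N.~Nikolov, J.~Raimbault, and
I.~Samet, \emph{On the growth of $L^2$-invariants for sequences of lattices in Lie
groups}, Ann. of Math. (2) \textbf{185} (2017), 711--790.

\bibitem[At]{At}
M.~F. Atiyah, \emph{Elliptic operators, discrete groups and von Neumann algebras},
Ast\'erisque \textbf{32--33} (1976), 43--72.

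\bibitem[Au]{Au}
T.~Austin, \emph{Rational group ring elements with kernels having irrational
dimension}, Proc. Lond. Math. Soc. (3) \textbf{107} (2013), 1424--1448.

\bibitem[BSW]{BSW}
H.~Baik, F.~Shokrieh, and C.~Wu, \emph{Limits of canonical forms on towers of Riemann
surfaces}, arXiv:1808.00477.

\bibitem[BS]{BS}
C.~B\u{a}nic\u{a} and O.~St\u{a}n\u{a}\c{s}il\u{a}, \emph{Algebraic methods in the
global theory of complex spaces}, Wiley, London, 1976.

\bibitem[BB]{BB}
L.~B\'erard-Bergery and J.-P. Bourguignon, \emph{Laplacians and Riemannian submersions
with totally geodesic fibres}, Illinois J. Math. \textbf{26} (1982), 181--200.

\bibitem[BGV]{BGV}
N.~Berline, E.~Getzler, and M.~Vergne, \emph{Heat kernels and Dirac operators},
Springer-Verlag, Berlin, 1992.

\bibitem[CGT]{CGT}
J.~Cheeger, M.~Gromov, and M.~Taylor, \emph{Finite propagation speed, kernel estimates
for functions of the Laplace operator, and the geometry of complete Riemannian
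manifolds}, J. Differential Geom. \textbf{17} (1982), 15--53.

\bibitem[DW]{DW}
D.~L. DeGeorge and N.~R. Wallach, \emph{Limit formulas for multiplicities in
$L^2(\Gamma\backslash G)$}, Ann. of Math. (2) \textbf{107} (1978), 133--150.

\bibitem[DS]{DS}
W.~Dicks and T.~Schick, \emph{The spectral measure of certain elements of the complex
group ring of a wreath product}, Geom. Dedicata \textbf{93} (2002), 121--137.

\bibitem[DLMSY]{DLMSY}
J.~Dodziuk, P.~Linnell, V.~Mathai, T.~Schick, and S.~Yates, \emph{Approximating
$L^2$-invariants and the Atiyah conjecture}, Comm. Pure Appl. Math. \textbf{56}
(2003), 839--873.

\bibitem[Do]{Do}
H.~Donnelly, \emph{On the spectrum of towers}, Proc. Amer. Math. Soc. \textbf{87}
(1983), 322--329.

\bibitem[Gb]{Gb}
\L.~Grabowski, \emph{On Turing dynamical systems and the Atiyah problem}, Invent.
Math. \textbf{198} (2014), 27--69.

\bibitem[Gr]{Gr}
H.~Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds},
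Ann. of Math. (2) \textbf{68} (1958), 460--472.

\bibitem[GL]{GL}
F.~Grunewald and A.~Lubotzky, \emph{Linear representations of the automorphism group
of a free group}, Geom. Funct. Anal. \textbf{18} (2009), 1564--1608.

\bibitem[J]{J}
A.~Jaikin-Zapirain, \emph{The base change in the Atiyah and the L\"uck approximation
conjectures}, Geom. Funct. Anal. \textbf{29} (2019), 464--538.

\bibitem[K]{K}
D.~Kazhdan, \emph{On arithmetic varieties}, Lie groups and their representations
(Budapest, 1971), Halsted, New York, 1975, pp.~151--217.

\bibitem[LP]{LP}
F.~Laudenbach and V.~Po\'enaru, \emph{A note on $4$-dimensional handlebodies}, Bull.
Soc. Math. France \textbf{100} (1972), 337--344.

\bibitem[L]{L}
W.~L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional
analogues}, Geom. Funct. Anal. \textbf{4} (1994), 455--481.

\bibitem[T]{T}
F.~Treves, \emph{Hypo-analytic structures: local theory}, Princeton University Press,
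Princeton, NJ, 1992.

\bibitem[YY]{YY}
S.~Yoo and J.~Yum, \emph{Limit of Bergman kernels on a tower of coverings of compact
K\"ahler manifolds}, arXiv:2202.01638.

\end{thebibliography}

\end{document}
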